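# Sharp moment and stabilization conditions for Gaussian limits in geometric probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov and Yukich proved Gaussian limits for random measures built from scores that have all moments and stabilize exponentially. We determine what follows from $p$ moments and a stabilization radius with tail $O(t^{-q})$ in $\mathbb R^d$. The Gaussian limit holds if $p>2$ and $q>dp/(2p-2)$. The Berry–Esseen rate $\lambda^{-1/2}$ holds, uniformly over convex sets, if $p>3$ and $q>d(1+\frac3{2p})$. In between we find the exact exponent of convergence. The results cover Poisson and binomial input and come with matching counterexamples.

## 1. Results

### 1.1 Setting

Fix $d,k\ge1$ and $K\ge1$. Let $\nu$ be a measure on $\mathbb R^d$ of total mass $\lambda\ge1$ and density at most $K$, carried by a cube $W$ of volume at most $K\lambda$. Let $\eta$ be a Poisson process of intensity $\nu$ with i.i.d. marks, and let $N$ be its number of points. When $\lambda=n$ is an integer, $\mathbb P^b=\mathbb P(\cdot\mid N=n)$ is the law of the binomial process.

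A *score* is a measurable function $\xi(x,\eta)\in\mathbb R^k$, defined for $x\in\eta$. It may depend on $\lambda$ and need not be translation invariant. Configurations may be restricted to any set carrying $\nu$. Put
$$F=\sum_{x\in\eta}\xi(x,\eta).$$
We use the following conditions, in which $R(x,\eta)\in[0,\infty]$ is measurable and an added point carries an independent mark.

* **(L)** If $R(x,\eta)\le t$ and $\eta'$ agrees with $\eta$ on the closed ball $B(x,t)$, then $R(x,\eta')\le t$ and $\xi(x,\eta')=\xi(x,\eta)$.
* **(M)** $\mathbb E|\xi(x,\eta\cup\{x\})|^p\le K$ for $\nu$-a.e. $x$.
* **(S)** $\mathbb P(R(x,\eta\cup\{x\})>t)\le Kt^{-q}$ for $t\ge1$ and $\nu$-a.e. $x$.
* **(Mb)** $\mathbb E^b\sum_{x\in\eta}|\xi(x,\eta)|^p\le Kn$.

The usual radius of stabilization, the least integer $r$ such that changes outside $B(x,r)$ cannot change the score, satisfies (L). For $p>2$ set
$$\alpha=\frac qd,\qquad \gamma=\frac{\alpha p-\min(\alpha,1)-p/2}{p+1},\qquad \gamma_*=\min\Big\{\frac12,\ \frac{p-2}2,\ \gamma\Big\}.$$
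Let $d_c(F)=\sup_D|\mathbb P(F\in D)-\mathbb P(G\in D)|$, where $D$ ranges over convex Borel sets and $G$ is Gaussian with the mean and covariance of $F$.

### 1.2 Theorems

**Theorem 1 (rates).** Let $0<\delta\le1$, $p>2+\delta$ and $\gamma>\delta/2$. Assume (L), (M) and (S). If $\operatorname{Cov}F\ge K^{-1}\lambda I$, then
$$d_c(F)\le C\lambda^{-\delta/2},\qquad C=C(d,k,K,p,q,\delta).$$
If (Mb) also holds, the same statement is true with the law, mean and covariance of $F$ taken under $\mathbb P^b$. Condition (Mb) is unnecessary when $p\ge4$ and $q\ge2d$.

Thus $d_c(F)\le\lambda^{-\gamma_*+o(1)}$ in general, and $d_c(F)=O(\lambda^{-1/2})$ when $p>3$ and $q>d(1+\frac3{2p})$.

For the random measures of [1], let $\xi$ be a fixed real translation-invariant score. Let $\kappa$ be a bounded probability density with bounded support, and put
$$\nu(dx)=\kappa(\lambda^{-1/d}x)\,dx,\qquad \mu_\lambda=\sum_{x\in\eta}\xi(x,\eta)\,\delta_{\lambda^{-1/d}x}.$$

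**Theorem 2 (Gaussian field).** Suppose that (L), (M) and (S) hold uniformly in $\lambda$, with
$$p>2,\qquad q>\frac{dp}{2(p-1)}.$$
Then there are $v,b\in L^1(\mathbb R^d)$ with the following properties. On bounded measurable test functions, the finite-dimensional distributions and covariances of $\lambda^{-1/2}(\mu_\lambda-\mathbb E\mu_\lambda)$ converge to those of the centred Gaussian field with covariance $\int fg\,v$. Under (Mb), or if $p\ge4$ and $q\ge 2d$, the same holds for binomial input, with covariance $\int fg\,v-\int fb\int gb$.

**Theorem 3 (sharpness).** Let $p>2$, and let $\nu$ be Lebesgue measure on a cube of volume $\lambda$. The following hold for both kinds of input.

(a) If $\gamma\ge0$, there are $K,c>0$ and, for each large $\lambda$, a real score satisfying (L), (M), (S), (Mb) and $\operatorname{Var}F\ge\lambda/K$, such that $d_c(F)\ge c\lambda^{-\gamma_*}$.

(b) If $0<q<dp/(2p-2)$, there is a single translation-invariant score satisfying (L), (M), (S) and (Mb) uniformly in $\lambda$, such that no affine normalization of $F$ converges to a nondegenerate normal law.

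### 1.3 Previous results

*Gaussian limits.* Baryshnikov and Yukich [1] assume all moments and exponential stabilization, with further add-one cost conditions for binomial input. Penrose [2] needs either $p>2$ with exponential tails, or $p>3$ with $q>d(150+6/p)$. Trinh [3] proves qualitative limit theorems from $2+\epsilon$ moments of the add-one cost, a hypothesis of a different kind.

The hypotheses used in [1] merely for convergence of the Poisson variance imply (M) and (S) with $p=4$ and $q=2d$. By Theorems 1 and 2, these alone give Gaussian limits for both kinds of input. They also give $d_c=O(\lambda^{-1/2})$ whenever the limiting covariance is nonsingular.

*Rates.* The best general results known to me are as follows.

| Source | Hypotheses | Conclusion |
|---|---|---|
| Last–Peccati–Schulte [4] | $4+\epsilon$ moments of add-one costs; an integral condition needing at least $q>4d$ when checked through radii | Kolmogorov rate $\lambda^{-1/2}$, Poisson |
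| Lachièze-Rey–Schulte–Yukich [5] | $p>4$, stretched exponential tails | Kolmogorov rate $\lambda^{-1/2}$, both inputs |
| Trauthwein [6] | $p\in(2,4]$ moments of difference operators | Kolmogorov rate $\lambda^{-(1-2/p)}$, Poisson |
| Trauthwein–Yukich [7] | five moments; a localization condition amounting to $q>240d$ | Kolmogorov rate $\lambda^{-1/2}$, Poisson |
| Cong–Xia–Yukich [8] | polynomial stabilization, dependent input | Wasserstein rates approaching $\lambda^{-1/2}$ as the decay order grows |
| Schulte–Yukich [9] | exponential tails, higher moments | convex-set rate $\lambda^{-1/2}$, Poisson |

Kasprzak and Peccati [10] give convex-set bounds for binomial input in terms of difference operators. Trauthwein [6] asks whether her rate is optimal. Theorem 1 improves it for rapidly stabilizing scores, for every $2<p<4$.

For related lattice models, Briceño, Kosloff and Paviato [11] prove a central limit theorem for bounded observables when the coding radius has a moment of order greater than $2d$. For bounded scores our thresholds are $d/2$ for the limit and $d$ for the rate $\lambda^{-1/2}$. The exponent $d/2$ also occurs in the theory of invariants of finitary codes [12]. Jirak [13] has sharp one-dimensional results under a different notion of dependence.

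Several of these papers allow general metric spaces, variances of smaller order, or weaker forms of localization. We do not treat those extensions.

*Method.* The main new observation is that (L) prevents points with large radii from clustering (Lemma 4). We then add dyadic scales one at a time while holding the covariance fixed. Some ingredients are classical: conditional factorization of characteristic functions [14], the local dependence expansion from Stein's method [15], and conditioning by Fourier inversion [16]. Dyadic decompositions of the dependence range are also used in [13]. We use the Mecke formula and the Rosenthal and Efron–Stein inequalities in their standard forms.

## 2. Large radii do not cluster

In Sections 2–6 we fix $p,q,\delta$ as in Theorem 1 and put $s=2+\delta$. Constants do not depend on $\lambda$, which we may take large. We write $\mathbb P^*$ for $\mathbb P$ or $\mathbb P^b$, according to the case considered. Unmarked expectations and norms refer to $\mathbb P$.

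Since $\gamma$ increases with $\alpha$ and equals $(p-2)/2$ at $\alpha=p/2$, we may assume $\alpha\le p/2$.

Cubes are half-open and axis-parallel, and $mB$ is the concentric dilate of $B$. For a cube $B$ of volume $w\ge1$ put
$$M(B)=\sum_{x\in\eta\cap B}1\{R(x,\eta)^d>w\},\qquad T(B)=\sum_{x\in\eta\cap B}|\xi(x,\eta)|\,1\{R(x,\eta)^d>w\}.$$
By (L), both are functions of $\eta\cap3B$. By (S) and the Mecke formula, $\mathbb EM(B)\le Cw^{1-\alpha}$. Define
$$\beta(r)=\frac1p+(1-\alpha)_+\Big(1-\frac1p\Big)-(\alpha-1)_+\Big(\frac1r-\frac1p\Big).$$

**Lemma 4.** For $m\ge1$, $1\le r<p$ and $\epsilon>0$,
$$\|M(B)\|_m\le C_{m,\epsilon}\,w^{(1-\alpha)_++\epsilon},\qquad \|T(B)\|_r\le C_{r,\epsilon}\,w^{\beta(r)+\epsilon}.$$

*Proof.* Let $f(w)$ be the supremum of $\|M(B)\|_m$ over cubes of volume $w$. Then $f(1)\le C_m$. For $1\le v\le w$, cover $B$ by at most $2^dw/v$ grid cubes $B'$ of volume $v$. We have $M(B)\le\sum M(B')$, and the summands split into $3^d$ families of independent variables. Rosenthal's inequality for nonnegative variables gives
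$$f(w)\le C_m\big(wv^{-\alpha}+(w/v)^{1/m}f(v)\big).$$
Iterating along $1,w^{1/J},w^{2/J},\dots,w$ yields
$$f(w)\le C_{m,J}\,w^{(1-\alpha)_++1/J+1/m}.$$
Since norms increase with $m$, we may take both $J$ and $m$ large. This proves the first bound.

Let $\Xi=\sum_{x\in\eta\cap B}|\xi(x,\eta)|^p$, so that $\mathbb E\Xi\le Cw$. Hölder's inequality gives $T\le\Xi^{1/p}M^{1-1/p}$ and then, for large $m$,
$$\|T\|_r\le(\mathbb E\Xi)^{1/p}\,\|M^{1-1/p}\|_m\,\mathbb P(M>0)^{1/r-1/p-1/m}.\tag{1}$$
Since $\mathbb P(M>0)\le Cw^{-(\alpha-1)_+}$, the second bound follows. ∎

The hypotheses on $p,q,\delta$ enter through three inequalities:
$$\beta(1)<\frac{1-\delta}2,\qquad\beta(s)<\frac1s,\qquad p\Big(\beta(p)-\frac{1-\delta}2-(\alpha-1)_+\Big)<-\frac\delta2.\tag{2}$$
For the first, $\frac12-\beta(1)$ equals $\gamma(p+1)/p$ if $\alpha\le1$, and $\gamma+\frac{p/2-\alpha}{p(p+1)}$ if $\alpha\ge1$. For the second, $\beta(s)=\beta(1)<(1-\delta)/2\le1/s$ if $\alpha\le1$, and $\beta(s)\le1/p$ otherwise. The left side of the third equals $p\delta/2-(p+1)\gamma$.

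By continuity, fix $r_1\in(1,s)$, $r_2\in(s,p)$ and $\varepsilon\in(0,1)$ such that
$$\begin{gathered}\beta(r_1)+2\varepsilon\le\frac{1-\delta}2,\qquad\beta(s)+2\varepsilon\le\frac1s,\\ r_2\Big(\beta(r_2)+\varepsilon-\frac{1-\delta}2-(\alpha-1)_+\Big)\le-\frac\delta2.\end{gathered}\tag{3}$$
Put $\tau=\varepsilon/(3+2\alpha)$.

## 3. Decomposition by scale

This section does not use the lower bound on the covariance.

Call a random vector $Z$ **$V$-regular** if $|Z|\le Z'+Z''$, where
$$\|Z'\|_m\le C_mV^{1/2}\ \text{ for all }m,\qquad\|Z''\|_s\le CV^{1/s}.$$
Call $S$ **$V$-small** if
$$\|S\|_{r_1}\le CV^{(1-\delta)/2-\varepsilon},\qquad\|S\|_s\le CV^{1/s-\varepsilon}.$$
Here $V\ge1$. Small vectors are regular, and regular vectors have $L^s$ norm $O(V^{1/2})$.

If $S$ is small, $Z$ is regular, and $\Theta\ge0$ satisfies $\|\Theta\|_m\le C_m$ for all $m$, then
$$\mathbb E|S||Z|^{1+\delta}\le CV^{1-\varepsilon},\qquad\mathbb E|S||Z|\Theta\le CV^{1-\delta/2-\varepsilon}.\tag{4}$$
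The first bound is Hölder's inequality, pairing $\|S\|_{r_1}$ with $Z'$ and $\|S\|_s$ with $Z''$. The second follows by applying the first to the regular variable $|Z|+V^{1/2}\Theta^{1/\delta}$.

Let $V_l=2^{ld}$, and let $L$ be maximal with $V_L\le\lambda^{1-\tau}$. An *$l$-cube* is a dyadic cube of side $2^l$ that meets $W$. For $l\le L$ there are $O(\lambda/V_l)$ of them. For an $l$-cube $B$, let $S_B$ be the $\mathbb P$-centred version of
$$\sum_{x\in\eta\cap B}\xi(x,\eta)\,1\{2^{l-1}<R(x,\eta)\le2^l\},$$
with the lower restriction omitted when $l=0$. This is a function of $\eta\cap3B$. For $l\ge1$ it is $V_l$-small, by (3) and Lemma 4 applied to the children of $B$. For $l=0$ the same follows from (1), with $M$ replaced by the number of points in $B$.

Put
$$Y_l=\sum_{l\text{-cubes }B}S_B,\qquad F_l=Y_0+\dots+Y_l,\qquad F_*=\sum_{x\in\eta}\xi(x,\eta)1\{R(x,\eta)>2^L\}.$$
Then $F-F_L-F_*$ is deterministic.

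**Lemma 5.** If $V\ge V_l$ and $\mathcal B$ is a family of $O(V/V_l)$ $l$-cubes, then $V_l^\varepsilon\sum_{B\in\mathcal B}S_B$ is $V$-regular.

*Proof.* After splitting into $3^d$ families, we may assume that the variables $\zeta_B=V_l^\varepsilon S_B$ are independent. Both $\sum\mathbb E|\zeta_B|^2$ and $\sum\mathbb E|\zeta_B|^s$ are $O(V)$. Split each $\zeta_B$ according to whether $|\zeta_B|\le V^{1/2}$, and centre both parts. By Rosenthal's inequality, the sum of the bounded parts has $L^m$ norm at most $C_mV^{1/2}$. The other sum has $s$th moment at most $C(V+(V^{1-\delta/2})^{s/2})\le CV$. ∎

Summing over levels shows that the contribution of an $l$-cube to $F_l$ is $V_l$-regular, and that $F_L$ is $\lambda$-regular. Also
$$\|Y_l\|_2\le C\lambda^{1/2}V_l^{-\varepsilon}.\tag{5}$$

To handle $\mathbb P^b$, let $D$ be a set with $m=\nu(D)\le n/2$, and put $U_D=\eta(D)-m$. On $\sigma(\eta\cap D)$, the density of $\mathbb P^b$ with respect to $\mathbb P$ is
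$$\rho_D=\pi_{n-m}(n-m-U_D)/\pi_n(n),$$
where $\pi_a$ is the Poisson mass function of mean $a$. With $z=(1+m+U_D^2)/n$, we have
$$\rho_D\le C,\qquad\rho_D=1+O(z),\qquad\rho_D=1-\frac{U_D^2-U_D-m}{2n}+O(z^2).\tag{6}$$
The first bound follows from $\max_j\pi_a(j)\le Ca^{-1/2}$. It implies the other two when $z$ is bounded below. For small $z$, they follow by Taylor expansion of Stirling's formula
$$\log\pi_a(j)=-\tfrac12\log(2\pi j)-j\log(j/a)+j-a-\tfrac1{12j}+O(j^{-3}).$$

Let $U=N-\lambda$, and define
$$\Gamma=\begin{cases}\lambda^{-1}\operatorname{Cov}F_L&\text{(Poisson)},\\ n^{-1}\operatorname{Cov}F_L-n^{-2}\,\mathbb E[F_LU]\,\mathbb E[F_LU]^{\mathsf T}&\text{(binomial)}.\end{cases}$$

**Lemma 6.** For $1\le r<p$,
$$\|F_*\|_{L^r(\mathbb P^*)}\le C_r\lambda^{\beta(r)+(3+\alpha)\tau}.\tag{7}$$
In particular $F_*$ is $\lambda$-small under $\mathbb P^*$. Moreover,
$$|\mathbb E^*F_L|\le C\lambda^{(1-\delta)/2},\qquad\|\lambda^{-1}\operatorname{Cov}^*F-\Gamma\|\le C\lambda^{-\delta/2}.\tag{8}$$

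*Proof.* We have $|F_*|\le\sum T(B)$, summed over the $O(\lambda^\tau)$ $L$-cubes. Apply (1) under $\mathbb P^*$. We have $\mathbb E^*\Xi\le C\lambda$ by (M) or (Mb), and the bounds on $M(B)$ transfer because $\rho_{3B}\le C$. Since $\beta(r)\ge-\alpha$, this gives (7).

Next, $F_L$ is $\lambda$-regular under $\mathbb P^b$ as well. Indeed, cover $W$ by $O(1)$ dyadic cubes $D$ of volume comparable to $n$ with $\nu(3D)\le n/2$. The contribution of $D$ is regular under $\mathbb P$. Its majorants may be replaced by their conditional expectations given $\eta\cap3D$, and $\rho_{3D}\le C$. Thus (4) gives
$$\operatorname{Cov}^*F=\operatorname{Cov}^*F_L+O(\lambda^{1-\delta/2}).$$
This finishes the Poisson case.

In the binomial case fix $l\le L$ and write $V=V_l$. Let $B,B'$ be $l$-cubes, and let $Z$ be the centred contribution of $B'$ to $F_l$ or to $F_{l-1}$, where $F_{-1}=0$. For $D=3B\cup3B'$ we have $z=(V/n)\Theta$, with all moments of $\Theta$ bounded. Consider
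$$\mathbb E^b[S_BZ^{\mathsf T}]-\mathbb E[S_BZ^{\mathsf T}]+n^{-1}\mathbb E[S_BU]\,\mathbb E[ZU]^{\mathsf T}.\tag{9}$$
For the $O(n/V)$ pairs with $3B\cap3B'\ne\emptyset$, (4) and (6) bound this by $C(V/n)V^{1-\delta/2-\varepsilon}$.

For the other pairs, use the last expansion in (6). By independence and centring, only the cross term $2U_{3B}U_{3B'}$ of $U_D^2$ contributes, and it cancels the last term of (9). The remainder is at most $C(V/n)^2V^{1-\delta/2-\varepsilon}$.

The total over all pairs is therefore $O(V^{1-\delta/2-\varepsilon})$. Summing the identity
$$F_lF_l^{\mathsf T}-F_{l-1}F_{l-1}^{\mathsf T}=Y_lF_l^{\mathsf T}+F_{l-1}Y_l^{\mathsf T}$$
over $l$ gives $\mathbb E^b[F_LF_L^{\mathsf T}]=n\Gamma+O(n^{1-\delta/2})$. Finally, $\rho_{3B}=1+O(z)$ gives $|\mathbb E^bY_l|\le CV_l^{(1-\delta)/2-\varepsilon}$, and (8) follows. ∎

**Dropping (Mb).** This condition is used only for $\mathbb E^b\Xi\le Cn$ in the proof of (7). Without it, $\mathbb E^b\Xi\le\mathbb E\Xi/\mathbb P(N=n)\le Cn^{3/2}$. If $p\ge4$ and $q\ge2d$, reduce to $p=4$, $\alpha=2$, $\delta=1$. Then $\beta(r)=\frac12-\frac1r$, and (7) holds with $\beta+\frac18$ in place of $\beta$. All three inequalities (2) remain true for $\beta+\frac18$, so the whole proof applies with that function.

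## 4. Conditional smoothness

Define $F_u$ for real $u\in[0,L]$ by linear interpolation, and put
$$X_u=\lambda^{-1/2}F_u\quad\text{(Poisson)},\qquad X_u=\lambda^{-1/2}(F_u,U)\quad\text{(binomial)}.$$
In this section and the next, all laws are taken under $\mathbb P$.

For an integer $j$ with $u\le j\le L$, write $X_u=\sum_BX_{u,B}$ as a sum over $j$-cubes. Each $X_{u,B}$ is centred and depends only on $\eta\cap3B$. By Lemma 5, $\sqrt\lambda X_{u,B}$ is $V_j$-regular.

Let $\Sigma_u=\operatorname{Cov}X_u$. The covariance assumption and (8) give $\Gamma\ge cI$, hence $\Sigma_L\ge cI$. By (5), there is a constant integer $l_0$ such that
$$cI\le\Sigma_u\le CI\qquad(l_0\le u\le L).\tag{10}$$

Let $c_1$ be a small constant, chosen in the next proof. Put $\Lambda=\{t:|t|\le c_1\lambda^{\delta/2}\}$ in the Poisson case, and
$$\Lambda=\{(t,y):|t|\le c_1\lambda^{\delta/2},\ |y|\le4\sqrt n\}$$
in the binomial case. Let $\mathcal H(\Lambda)$ be the set of bounded continuous functions whose distributional Fourier transform is supported in $\Lambda$. Such functions are smooth, with bounded derivatives.

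**Lemma 7.** Let $u\in[l_0,L]$, let $H$ be an $L$-cube, and let $h\in\mathcal H(\Lambda)$. For every multi-index $\mathbf a$,
$$\sup_v\big|\mathbb E[\partial^{\mathbf a}h(X_u+v)\mid\eta\cap11H]\big|\le C_{\mathbf a}\|h\|_\infty.$$

*Proof.* Write $X_u=X'+X''$, where $X'$ is the centred contribution of $13H$. Then $X'$ is determined by $\eta\cap15H$. The vector $X''$ is independent of $\eta\cap11H$, and $\mathbb E|X''|^2\le C$. Let $\mu$ be the conditional law of $X''$ given $\eta\cap15H$. We first prove
$$|\hat\mu(\theta)|\le\exp\big(-c\min(|\theta|^2,\lambda^\tau)\big)\qquad(\theta\in\tfrac54\Lambda).\tag{11}$$

*Step 1: factorization.* For a $j$-cube $B$ with $j\le L$, let $\Delta_B$ be the change in $X_u$ when $\eta\cap B$ is resampled. Put $D_B=\mathbb E(1-\cos(\theta\cdot\Delta_B))$.

Suppose that $D_B\ge D$ for at least $c\lambda/V_j$ of the $j$-cubes. These lie in at least $c\lambda/V_L$ different $L$-cubes. We can therefore select at least $c'\lambda/V_L$ of them, say $B_i$, whose $2^{L+1}$-neighbourhoods are disjoint from each other and from $15H$.

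Given $\eta$ outside $\bigcup B_i$, the vector $X''$ is a constant plus independent terms. The $i$th term is the contribution of the points within distance $2^L$ of $B_i$. Let $\phi_i$ be the modulus of its conditional characteristic function at $\theta$. The $\phi_i$ are independent of each other and of $\eta\cap15H$, and $\mathbb E\phi_i^2=1-D_{B_i}$. Hence
$$|\hat\mu(\theta)|\le\prod_i(1-D_{B_i})^{1/2}\le\exp(-cD\lambda/V_L).\tag{12}$$

*Step 2: a lower bound for $D_B$.* For $l_0\le j\le L$, split $\Delta_B=\Delta_B^-+\Delta_B^+$, where $\Delta_B^-$ is the change in $X_{\min(u,j)}$. At each level above $j$, resampling changes at most $3^d$ of the variables $S_{B'}$. Therefore
$$\mathbb E|\theta\cdot\Delta_B^+|\le C|t|\lambda^{-1/2}\sum_{l\le L}V_l^{(1-\delta)/2-\varepsilon}\le Cc_1.\tag{13}$$
Also $\Delta_B^+=0$ if $j=L$.

Put $z_j=|\theta|^2V_j/\lambda$. Regularity gives $\|\theta\cdot\Delta_B^-\|_s\le C\sqrt{z_j}$. The Efron–Stein inequality and (10) give $\sum_B\mathbb E(\theta\cdot\Delta_B^-)^2\ge c|\theta|^2$. So at least $c\lambda/V_j$ cubes satisfy $\mathbb E(\theta\cdot\Delta_B^-)^2\ge cz_j$. Since $1-\cos x\ge x^2/2-|x|^s$, there is a constant $z_*>0$ such that these cubes satisfy
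$$\mathbb E(1-\cos(\theta\cdot\Delta_B^-))\ge cz_j\qquad\text{if }z_j\le z_*.$$
None of the constants so far depends on $c_1$.

If $z_{l_0}\le z_*$, take the largest $j\le L$ with $z_j\le z_*$. When $j=L$, use $D=cz_L$ in (12). When $j<L$, we have $z_j>2^{-d}z_*$, so by (13) we may take $D$ to be a positive constant, provided $c_1$ is small. Both cases give (11).

If $z_{l_0}>z_*$ and $c_1$ is small, we must be in the binomial case, with $c\le|y|/\sqrt n\le5<2\pi$. Take $j=0$. At least $cn$ unit cubes have $c\le\nu(B)\le K$. Resampling such a cube changes $N$ by exactly one with probability at least $c$. The first $k$ coordinates contribute at most $Cc_1$ to $\theta\cdot\Delta_B$ in $L^1$, as in (13). Thus $D_B\ge c-Cc_1$ for these cubes, and (11) follows again.

*Step 3: derivative bounds.* The set $\Lambda$ is obtained from a fixed convex body by dilating the coordinates by factors at least one. Hence there is an even Schwartz function $\varphi$ such that $\hat\varphi=1$ near $\Lambda$, $\hat\varphi$ is supported in $\frac54\Lambda$, and $\int(1+|x|)|\varphi|\le C$. Then $h=h*\varphi$.

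Let $g=\mu*\varphi$. Since $|\theta|\le C\sqrt\lambda$ on $\frac54\Lambda$, (11) gives $\|\nabla^mg\|_\infty\le C_m$ for every $m$. Also
$$\int(1+|x|)|g|\le C\Big(1+\int|x|\,d\mu\Big).$$
For $0<\ell\le1$ and $m>|\mathbf a|$, Taylor's formula and the equivalence of norms on polynomials give
$$|\partial^{\mathbf a}g(x)|\le C_m\Big(\frac{\ell^{-|\mathbf a|}}{|B(x,\ell)|}\int_{B(x,\ell)}|g|+\ell^{m-|\mathbf a|}\|\nabla^mg\|_\infty\Big).$$
For $\mathbf a\ne0$, choose $\ell=(1+|x|)^{-1/|\mathbf a|}$ and $m$ large, and integrate in $x$. The radii $\ell$ at points within distance one are comparable, so
$$\|\partial^{\mathbf a}g\|_1\le C_{\mathbf a}\Big(1+\int|x|\,d\mu\Big).$$
This also holds for $\mathbf a=0$.

Integration by parts bounds the conditional expectation of $\partial^{\mathbf a}h(X_u+v)$ given $\eta\cap15H$ by $\|h\|_\infty\|\partial^{\mathbf a}g\|_1$. Finally, $\mathbb E[\int|x|\,d\mu\mid\eta\cap11H]=\mathbb E|X''|\le C$. ∎

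## 5. Comparison with a Gaussian

**Lemma 8.** Let $l_0\le u\le l\le L$, with $l$ an integer, and write $X=X_u$. Let $g=\partial^{\mathbf a}h$, where $h\in\mathcal H(\Lambda)$ and $\|h\|_\infty\le1$. Then
$$\big|\mathbb E[\zeta g(X)]-\mathbb E[\zeta X]\cdot\mathbb E\nabla g(X)\big|\le C_{\mathbf a}\lambda^{-\delta/2}\times\begin{cases}V_l^{-\varepsilon}&\text{if $\zeta$ is a coordinate of }\lambda^{-1/2}Y_l,\\ V_l^{\delta/2}&\text{if $\zeta$ is a coordinate of }X.\end{cases}$$

*Proof.* Decompose $\zeta=\sum\zeta_B$ and $X=\sum X_B$ over $l$-cubes. Fix $B$, let $H$ be the $L$-cube containing it, and put
$$X^1=\sum_{B'\subset5B}X_{B'},\qquad X^2=\sum_{B'\subset9B}X_{B'},\qquad Q=\sum_{B'\subset9B}|X_{B'}|.$$
These variables and $\zeta_B$ are determined by $\eta\cap11H$. Let $\Psi(v)=\mathbb E[g(X+v)\mid\eta\cap11H]$. By Lemma 7, $\nabla\Psi$ is bounded and Lipschitz, hence $\delta$-Hölder, with deterministic constants.

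Since $\zeta_B$ is centred and independent of $X-X^1$,
$$\begin{aligned}\mathbb E[\zeta_Bg(X)]&=\mathbb E[\zeta_B(\Psi(0)-\Psi(-X^1))]\\&=\mathbb E[\zeta_BX^1\cdot\nabla\Psi(-X^2)]+O(\mathbb E|\zeta_B|Q^{1+\delta}).\end{aligned}$$
Since $(\zeta_B,X^1)$ is independent of $X-X^2$, the main term equals
$$\mathbb E[\zeta_BX^1]\cdot\mathbb E\nabla g(X-X^2)=\mathbb E[\zeta_BX]\cdot\mathbb E\nabla g(X)+O\big(\mathbb E[|\zeta_B|Q]\,\mathbb EQ^\delta\big).$$
Now $\sqrt\lambda Q$ is $V_l$-regular. In the first case, (4) bounds both errors by $C\lambda^{-s/2}V_l^{1-\varepsilon}$. In the second, Hölder's inequality bounds them by $C(V_l/\lambda)^{s/2}$. Sum over the $O(\lambda/V_l)$ cubes. ∎

For a sufficiently small constant $c_2$, let $\Lambda_0=\{t\in\mathbb R^k:|t|\le c_2\lambda^{\delta/2}\}$. Put $\Lambda'=\Lambda_0$ in the Poisson case and $\Lambda'=\Lambda_0\times[-\pi\sqrt n,\pi\sqrt n]$ in the binomial case.

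**Proposition 9.** Let $G\sim N(0,\Sigma_L)$ and $g=\partial^{\mathbf a}h$, where $h\in\mathcal H(\Lambda')$, $\|h\|_\infty\le1$ and $|\mathbf a|\le1$. Then
$$|\mathbb Eg(X_L)-\mathbb Eg(G)|\le C\lambda^{-\delta/2}.$$

*Proof.* Write $\Sigma_u=C_uC_u^{\mathsf T}$, with $C_u$ upper triangular and of positive diagonal. Let $A_u=C_LC_u^{-1}$. Then
$$A_L=I,\qquad A_u\Sigma_uA_u^{\mathsf T}=\Sigma_L.$$
By (10), $A_u$ and $A_u^{-1}$ are uniformly bounded. In the binomial case the last row of $A_u$ is $(0,\dots,0,1)$, because $\operatorname{Var}(U/\sqrt n)=1$. Thus $A_u^{\mathsf T}\Lambda'\subset\Lambda$ if $c_2$ is small. Consequently $g_u=g\circ A_u$ is a linear combination, with bounded coefficients, of derivatives of $h\circ A_u\in\mathcal H(\Lambda)$.

Let $u\in(l-1,l)$ with $l>l_0$, and let a dot denote $d/du$. Then $\dot X_u=\lambda^{-1/2}Y_l$, with a zero coordinate appended in the binomial case. By (4), $\|\dot\Sigma_u\|\le CV_l^{-\delta/2-\varepsilon}$. The triangular factorization is smooth on positive definite matrices, so $J_u=A_u^{-1}\dot A_u$ obeys the same bound. Lemma 8 gives
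$$\begin{aligned}\frac d{du}\mathbb Eg(A_uX_u)&=\mathbb E[(\dot X_u+J_uX_u)\cdot\nabla g_u(X_u)]\\&=\operatorname{tr}\Big(\mathbb E[(\dot X_u+J_uX_u)X_u^{\mathsf T}]\;\mathbb E\nabla^2g_u(X_u)\Big)+O(\lambda^{-\delta/2}V_l^{-\varepsilon}).\end{aligned}$$
Differentiating $A_u\Sigma_uA_u^{\mathsf T}=\Sigma_L$ gives $J_u\Sigma_u+\Sigma_uJ_u^{\mathsf T}+\dot\Sigma_u=0$. The first matrix in the trace is therefore antisymmetric, and the trace vanishes. Since $\sum_lV_l^{-\varepsilon}<\infty$,
$$\mathbb Eg(X_L)=\mathbb Eg_{l_0}(X_{l_0})+O(\lambda^{-\delta/2}).$$

It remains to treat the fixed scale $l_0$. Let $X=X_{l_0}$, and let $G_0\sim N(0,\Sigma_{l_0})$ be independent of it. For $a\in[0,\pi/2]$ put
$$f_i(x)=\mathbb E(\partial_ig_{l_0})(x\cos a+G_0\sin a).$$
Gaussian integration by parts gives
$$\frac d{da}\mathbb Eg_{l_0}(X\cos a+G_0\sin a)=-\sin a\sum_i\Big(\mathbb E[X_if_i(X)]-\mathbb E[X_iX]\cdot\mathbb E\nabla f_i(X)\Big),$$
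where $X_i$ denotes the $i$th coordinate. If $\cos a\ge\frac12$, then $f_i$ is a bounded linear combination of derivatives of a function in $\mathcal H(\Lambda)$ of norm at most one. If $\cos a<\frac12$, then $f_i\in\mathcal H(\Lambda)$, and moving the derivatives onto the Gaussian density gives $\|f_i\|_\infty\le C$.

In both cases Lemma 8, with $l=l_0$, bounds the derivative by $C\lambda^{-\delta/2}$. Integrate in $a$ and note that $A_{l_0}G_0$ has the law of $G$. ∎

## 6. Proof of Theorem 1

Write $\iota=\lambda^{-\delta/2}$ and $\bar F=\lambda^{-1/2}F_L$, and let $G'\sim N(0,\Gamma)$. Call an event *local* if it is determined by $\eta\cap11H$ for some $L$-cube $H$. The whole probability space is local.

**Step 1: conditioning on $N$.** For $f\in\mathcal H(\Lambda_0)$ and a local event $\mathcal A$, we claim that
$$|\mathbb E^*f(\bar F)-\mathbb Ef(G')|\le C\iota\|f\|_\infty,\qquad|\mathbb E^*[1_{\mathcal A}\partial_if(\bar F)]|\le C\,\mathbb P(\mathcal A)\|f\|_\infty.\tag{14}$$
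In the Poisson case these are Proposition 9 and Lemma 7. In the binomial case let
$$\chi(y)=\int_0^{\sqrt n\,y}\frac{\sin\pi v}{\pi v}\,dv.$$
Then $\|\chi\|_\infty\le C$, the function $h(x,y)=f(x)\chi(y)$ lies in $\mathcal H(\Lambda')$, and $\chi'(U/\sqrt n)=\sqrt n\,1\{N=n\}$. Also $\sqrt n\,\mathbb P(N=n)=(2\pi)^{-1/2}+O(1/n)$. Lemma 7, applied to $\partial_i\partial_yh$, gives the second bound.

For the first, apply Proposition 9 to $\partial_yh$. Write $G=(G'+b_0Z,Z)$, where $b_0=\mathbb E[F_LU]/n$ is bounded and $Z$ is an independent standard normal variable. Let
$$\psi(y)=(2\pi)^{-1/2}e^{-y^2/2}\,\mathbb Ef(G'+b_0y).$$
Since $\Gamma\ge cI$, we have $\|\psi''\|_1\le C\|f\|_\infty$. Therefore
$$\mathbb E\partial_yh(G)=\int\psi\chi'=\frac1{2\pi}\int_{|v|\le\pi\sqrt n}\hat\psi(v)\,dv=\psi(0)+O(n^{-1/2}\|f\|_\infty).$$
This proves (14).

**Step 2: boundary layers.** Let $\omega$ be an independent random vector with $\mathbb E|\omega|\le C\iota$, whose density is a Schwartz function with Fourier support in $\Lambda_0$. It is obtained by rescaling a fixed density. We claim that for convex $D$, local $\mathcal A$ and $a\ge\iota$,
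$$\mathbb P^*(\mathcal A,\ \operatorname{dist}(\bar F,\partial D)\le a)\le Ca\,\mathbb P(\mathcal A).\tag{15}$$
Since $|\omega|\le C\iota$ with probability at least $\frac12$, it suffices to prove this with $\bar F+\omega$ in place of $\bar F$.

Let $D'$ be the closed $a$-neighbourhood of $D$. If $\operatorname{dist}(x,\partial D)\le a$, then $x\in D'$. A supporting hyperplane at a nearest boundary point shows that one of the points $x\pm3\sqrt k\,a\,e_i$ lies outside $D'$. Since $D'$ is convex, the boundary layer is thus covered by $2k$ sets $E$, each meeting every line in some coordinate direction $e_i$ in length at most $Ca$.

For such a set let
$$f(x)=\mathbb E\int_{-\infty}^01_E(x+\omega+te_i)\,dt.$$
Then $f\in\mathcal H(\Lambda_0)$, $\|f\|_\infty\le Ca$, and $\partial_if(x)=\mathbb P(x+\omega\in E)$. So (15) follows from (14). The same argument gives $\mathbb P(\operatorname{dist}(G',\partial D)\le a)\le Ca$.

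Apply the first bound in (14) to $f(x)=\mathbb P(x+\omega\in D)$. Removing $\omega$ costs at most $C\,\mathbb E(\iota+|\omega|)$, by the boundary estimates. Hence
$$\sup_{D\text{ convex}}|\mathbb P^*(\bar F\in D)-\mathbb P(G'\in D)|\le C\iota.\tag{16}$$

**Step 3: the largest radii.** Put $\sigma=\min(1,\lambda V_L^{-\alpha})$ and $a=\iota/\sigma$. The event $\{F_*\ne0\}$ is covered by the local events $\{M(B)>0\}$, where $B$ runs over the $L$-cubes. Their $\mathbb P$-probabilities sum to at most $C\lambda V_L^{-\alpha}$. Apply (15) to these events, or to the whole space if $\sigma=1$. This gives
$$\mathbb P^*(F_*\ne0,\ \operatorname{dist}(\bar F,\partial D)\le a)\le C\sigma a=C\iota.$$
On the other hand, $a\sqrt\lambda\ge c\lambda^{(1-\delta)/2+(\alpha-1)_+-\alpha\tau}$. Markov's inequality with exponent $r_2$, together with (7) and (3), gives
$$\mathbb P^*(|F_*|>a\sqrt\lambda)\le C\iota.$$
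Outside these two events, adding $\lambda^{-1/2}F_*$ to $\bar F$ does not change membership in $D$. Thus (16) also holds for $\bar F+\lambda^{-1/2}F_*$.

By Lemma 6, this vector has $\mathbb P^*$-mean $O(\iota)$ and covariance $\Gamma+O(\iota)$. Since $\Gamma\ge cI$, the Gaussian law with that mean and covariance is within $C\iota$ of $N(0,\Gamma)$ in total variation. Finally, $d_c$ is unchanged by translating and rescaling $F$. ∎

## 7. Proof of Theorem 2

For $p>2$, the condition on $q$ says exactly that $\gamma>0$. Choose $p'\in(2,p)$ for which this remains true, and take $\delta$ small. Section 3 then gives $\operatorname{Var}F\le C\lambda$. By homogeneity, any score $\zeta$ that satisfies (L) with the radius $R$ obeys
$$\operatorname{Var}\sum_{x\in\eta}f(\lambda^{-1/d}x)\zeta(x,\eta)\le C\lambda\|f\|_\infty^2\operatorname*{ess\,sup}_x\|\zeta(x,\eta\cup\{x\})\|_{p'}^2.\tag{17}$$

Let $\xi_j(x,\eta)$ be $\xi(x,\eta\cap B(x,t_j))$ clipped to $[-j,j]$, where $jt_j^{-q/p'}\to0$. Both $\xi_j$ and $\xi-\xi_j$ satisfy (L) with the radius $R$. Uniformly in $x$ and $\lambda$,
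$$\|\xi-\xi_j\|_{p'}\le\|\xi1\{|\xi|>j\}\|_{p'}+2j\,\mathbb P(R>t_j)^{1/p'}\longrightarrow0.$$

Let $\mu_\lambda^j$ be the measure built from $\xi_j$. The Mecke formula gives
$$\begin{aligned}\lambda^{-1}\operatorname{Cov}(\mu_\lambda^jf,\mu_\lambda^jg)={}&\int(fg\kappa)(x)\,a_\lambda(x)\,dx\\&+\int\!\!\int_{|z|\le2t_j}(f\kappa)(x)\,(g\kappa)(x+\lambda^{-1/d}z)\,c_\lambda(x,z)\,dz\,dx.\end{aligned}$$
Here $a_\lambda(x)$ is the second moment of $\xi_j$ at the inserted point $x'=\lambda^{1/d}x$. The quantity $c_\lambda(x,z)$ is the expected product of the scores at $x'$ and $x'+z$ with both points inserted, minus the product of their one-point means. Both are bounded and involve only the process in $B(x',3t_j)$.

At a Lebesgue point $x$ of $\kappa$, that process, recentred at $x'$, converges in total variation to a homogeneous Poisson process of intensity $\kappa(x)$. By Lebesgue differentiation and dominated convergence, the normalized covariance converges to $\int fg\,v_j$ for an integrable $v_j$ that does not depend on $f,g$.

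Similarly,
$$\lambda^{-1}\operatorname{Cov}(\mu^j_\lambda f,N)=\int(f\kappa)(x)\,\mathbb E\big[\xi_j(x',\eta\cup\{x'\})(1+U_{B(x',t_j)})\big]\,dx\longrightarrow\int fb_j,$$
where we also use uniform integrability of the local counts.

By (17) and Cauchy–Schwarz, replacing $\xi_j$ by $\xi$ changes both normalized covariances by an amount that tends to zero with $j$. This is uniform in large $\lambda$ and in $\|f\|_\infty,\|g\|_\infty\le1$. So $(v_j)$ and $(b_j)$ are Cauchy in $L^1$, and their limits satisfy
$$\lambda^{-1}\operatorname{Cov}(\mu_\lambda f,\mu_\lambda g)\to\int fg\,v,\qquad\lambda^{-1}\operatorname{Cov}(\mu_\lambda f,N)\to\int fb.$$
The binomial covariance limit follows from (8), since $\|F_*\|_2=o(\sqrt\lambda)$.

For a single test function, convergence in law follows from Theorem 1 if the limiting variance is positive, and from Chebyshev's inequality otherwise. The Cramér–Wold device completes the proof. ∎

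When the variance formulas of [1] apply, they agree with ours by uniqueness of limits.

## 8. Proof of Theorem 3

Each computation below is valid under both $\mathbb P$ and $\mathbb P^b$. For (a) we give one example for each term in $\gamma_*$.

**The exponent $1/2$.** Let the scores be independent signs, with $R=0$. Then $F$ is integer valued with variance $\lambda$. By Chebyshev's inequality it has an atom of mass at least $c\lambda^{-1/2}$.

**The exponent $(p-2)/2$, for $p<3$.** Give each point a standard normal mark $Z_x$ and an independent Bernoulli mark $I_x$ of mean $\lambda^{-p/2}$. Let $\xi=Z_x\sqrt{1+\lambda I_x}$ and $R=0$. The $p$th moments are bounded, and $\operatorname{Var}F=\lambda(1+h)$, where $h=\lambda^{1-p/2}$.

Given $N$ and $M=\sum I_x$, the variable $F/\sqrt\lambda$ is centred normal with variance $N/\lambda+M$. For fixed $t>0$ let $\psi(v)=\Phi(t/\sqrt v)$, where $\Phi$ is the normal distribution function. This function is bounded and Lipschitz on $[0,\infty)$. We have $\mathbb P(M=1)=h+O(h^2)$, $\mathbb P(M\ge2)=O(h^2)$ and $\mathbb E|N/\lambda-1|=o(h)$. Hence
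$$\mathbb P(F\le t\sqrt\lambda)-\psi(1+h)=h\big(\psi(2)-\psi(1)-\psi'(1)\big)+o(h).$$
The coefficient of $h$ is nonzero for large $t$.

**The exponent $\gamma$, when $\gamma_*=\gamma\ge0$.** In this case $\alpha\le p/2$. Use the same marks, now with $\mathbb EI_x=\lambda^{-\alpha}$. Put
$$Z=\sum_xZ_x,\qquad M=\sum_xI_x,\qquad m=\tfrac12\lambda^{(1-\alpha)_+},\qquad\ell=\tfrac12\lambda^{(\alpha-1)_+-\gamma}\le\tfrac12.$$
Let $\mathcal A=\{|Z|\le\ell\sqrt\lambda,\ M\ge m\}$, and define
$$\xi(x,\eta)=Z_x-I_x\frac ZM1_{\mathcal A},\qquad R(x,\eta)=I_x\sqrt d\,\lambda^{1/d}.$$
Conditions (L) and (S) are immediate. With or without an added point, $\mathbb P(|Z|\le\ell\sqrt\lambda)\le C\ell$, and this event is independent of $I_x$. So the $p$th moment of the score is at most
$$C+C\lambda^{-\alpha}\,\ell\,(\ell\sqrt\lambda/m)^p\le C',$$
by the definition of $\gamma$.

Now $F=Z1_{\mathcal A^c}$ is symmetric, and $\operatorname{Var}F\ge\lambda(1-\ell^2)\ge3\lambda/4$. Condition on a value of $N$ in $[\lambda,2\lambda]$, a range of probability bounded below. The two events defining $\mathcal A$ are then independent, with probabilities at least $c\ell$ and $c\lambda^{-(\alpha-1)_+}$. Thus $F$ has an atom at $0$ of mass at least $c\lambda^{-\gamma}$. This proves (a).

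**Proof of (b).** Here $\alpha<1$ and $\vartheta:=1-\alpha(1-1/p)>\frac12$. Choose rapidly increasing integers $\lambda_j$. Give each point an independent sign $\epsilon_x$ and an independent type $J_x\in\{0,1,\dots\}$, with $\mathbb P(J_x=j)=\lambda_j^{-\alpha}$ for $j\ge1$. Put $a_0=1$, $t_0=0$, $a_j=2^{-j}\lambda_j^{\alpha/p}$ and $t_j=\sqrt d\,\lambda_j^{1/d}$. Define
$$\xi(x,\eta)=a_{J_x}\prod_{y\in\eta\cap B(x,t_{J_x})}\epsilon_y,\qquad R(x,\eta)=t_{J_x}.$$
Conditions (L), (M), (S) and (Mb) hold uniformly in $\lambda$.

Take $\lambda=\lambda_j$. If the sequence grows fast enough, then with probability tending to one there is no point of type greater than $j$. The points of type less than $j$ contribute a centred sum of variance at most $C_j\lambda_j$, where $C_j$ depends only on $\lambda_1,\dots,\lambda_{j-1}$. We may choose $\lambda_j$ so large that this sum is $o(2^{-j}\lambda_j^\vartheta)$ in probability.

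There are $(1+o(1))\lambda_j^{1-\alpha}$ points of type $j$, in probability. They all have the same score, namely $a_j$ times the product of all signs in the cube. Therefore $F/(2^{-j}\lambda_j^\vartheta)$ converges in law to a fair sign. By the convergence of types theorem, no affine normalization has a nondegenerate normal limit. ∎
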